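\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\barM}{\overline{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[GW theory of banded gerbes by change of target]{Gromov-Witten theory of banded gerbes\\ by change of target}
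\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\clG\to X$ be a gerbe, banded by a finite abelian group, over a smooth complex projective variety. We give a short proof of the formula of Andreini, Jiang and Tseng, which determines the orbifold Gromov-Witten invariants of $\clG$ in every genus from those of $X$. A change of target reduces the degree computation to counting roots of a line bundle on a smooth curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{AJT2}. Fix a smooth complex projective variety $X$, a finite abelian group $G$, and a $G$-banded gerbe $\epsilon:\clG\to X$ of class $\alpha\in H^2(X,G)$. The decomposition conjecture of \cite{HHPSA} predicts that, up to a change of variables, $\clG$ has the same Gromov-Witten theory as $\abs{G}$ disjoint copies of $X$.

Andreini, Jiang and Tseng treated genus $0$ in \cite{AJT1} and all genera in \cite{AJT2}. They consider twisted stable maps with monodromy $\vec g\in G^n$ at the markings, and the morphism
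\[
p:\clK_{g,n}(\clG,\beta)^{\vec g}\longrightarrow \barM_{g,n}(X,\beta).
\]
They show that for admissible $\vec g$ it pushes the virtual class forward to $\abs{G}^{2g-1}$ times the virtual class. The conjecture follows by orthogonality of characters. Most of the work goes into the factor $\abs{G}^{2g-1}$. A component of $\barM_{g,n}(X,\beta)$ may contain no map with smooth domain, so the degree of $p$ is needed over nodal curves. In \cite{AJT2} it is found by describing the torsion in the Picard group of a nodal twisted curve and summing over the possible stabilizers at the nodes. Tang and Tseng \cite{TT} prove a more general theorem, for nonabelian groups and orbifold bases. They count lifts on smooth curves and reach nodal curves by a splitting argument; see the survey \cite[\S 3.2]{Ts}.

In this paper no lifts are counted on a nodal curve. The fibre of $p$ over $f:C\to X$ depends only on the pointed curve $C$ and the gerbe $f^*\clG$ (Lemma \ref{fibre}). We may therefore replace $X$ by another target. Every $G$-banded gerbe on $C$ is pulled back along an unobstructed embedding of $C$ in a product of projective spaces, and there the curve can be smoothed. The degree does not change under smoothing, because $p$ is proper and flat for every target (Proposition \ref{pullback}). On a smooth curve it is read off from the torsion of the Jacobian. This proves the push-forward formula (Theorem \ref{push}), in Chow groups and for all abelian $G$ at once, and hence the decomposition (Theorem \ref{decomp}).

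The description of lifts in Section \ref{sec-lifts}, the factorization of $p$ and the comparison of obstruction theories in Section \ref{sec-p}, and the character computation in Section \ref{sec-gw} come from \cite{AJT2}. We prove all that we use of them. Computing the degree of a proper flat morphism over the locus of smooth curves is familiar from admissible covers and spin curves \cite{ACV,JK,AJ}. Roots of a globally defined line bundle over a space of stable maps are studied in \cite{JKV,CZ,JPPZ}. The device of trading a curve with a line bundle for a map to projective space is used in \cite{BHPSS} for double ramification cycles. What we add is the change of target, made separately for each stable map. It needs no line bundle on $X$, so it applies equally when $\clG$ is not a root gerbe.

\subsection*{Conventions}
Stacks are locally of finite type over $\bbC$, points are $\bbC$-points, and Chow groups have rational coefficients \cite{Vis,Kre}. Twisted curves are balanced. We put $\mathbf e(z)=\exp(2\pi\sqrt{-1}\,z)$ and fix a decomposition $G=\mu_{r_1}\times\dots\times\mu_{r_s}$ with $s\ge1$.

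The $G$-banded gerbes on a projective scheme $Z$ are classified by $H^2(Z,G)$, which may be computed in the \'etale or in the analytic topology \cite[III.3, IV.2]{Mil}. For a line bundle $L$ on $Z$, the $\mu_r$-banded gerbe $\sqrt[r]{L}$ parametrizes \emph{$r$-th roots} of $L$, that is, line bundles $N$ with an isomorphism $N^{\otimes r}\simeq L$. Its class is the image of $c_1(L)$ under $\bbZ\to\mu_r$, $a\mapsto\mathbf e(a/r)$; this fixes our signs. For $\mathbf L=(L_1,\dots,L_s)$ we write $\sqrt{\mathbf L}$ for the $G$-banded gerbe $\sqrt[r_1]{L_1}\times_Z\dots\times_Z\sqrt[r_s]{L_s}$.

\section{Orbifold Gromov-Witten theory}

This section fixes notation and states the foundational results that we use.

\subsection{Twisted curves}
Let $\MM=\MM_{g,n}$ and $\MM^{tw}=\MM^{tw}_{g,n}$ be the stacks of $n$-pointed prestable and twisted curves of genus $g$. Let $q:\MM^{tw}\to\MM$ send a twisted curve $\clC$ to its coarse space $C$, and write $\rho:\clC\to C$ for the projection. The stabilizer of the $i$-th marking, of order $b_i$, is identified with $\mu_{b_i}$ by its action on the tangent line.

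\begin{enumerate}
\item[(T1)] The stacks $\MM$ and $\MM^{tw}$ are algebraic and smooth, and smooth curves are dense in $\MM$. The morphism $q$ is flat and of Deligne-Mumford type, with zero-dimensional fibres. (On versal deformation spaces it raises the smoothing parameter of each node to a positive power and preserves the other parameters.) See \cite[\S 1]{Ol}.

\item[(T2)] A family of smooth pointed curves $(C,x_1,\dots,x_n)$ underlies exactly one twisted curve $\clC$ with given orders $b_i$, up to unique isomorphism. It is a root stack, and carries line bundles $\clT_i$ with $\clT_i^{\otimes b_i}\simeq\rho^*\clO(x_i)$. The $i$-th stabilizer acts on $\clT_i$ with weight $1$, and the others act trivially. The functor $\rho^*$ is an equivalence from line bundles on $C$ to line bundles on $\clC$ on which all stabilizers act trivially. See \cite[\S 4.2]{AGV} and \cite{Cad}.
\end{enumerate}

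\subsection{Twisted stable maps}
Let $\beta\in H_2(X,\bbZ)$. A twisted stable map is a representable morphism $\clC\to\clG$ whose coarse map $C\to X$ is stable. Representability means injectivity on the stabilizers of geometric points. The twisted stable maps of class $\beta$ form a proper Deligne-Mumford stack $\clK_{g,n}(\clG,\beta)$ \cite[Lemma 4.4.3, Theorem 1.4.1]{AV}.

A map $\clC\to\clG$ induces homomorphisms $\mu_{b_i}\to G$. Its \emph{monodromy} is the vector $\vec g=(g_1,\dots,g_n)$, where $g_i$ is the image of $\mathbf e(1/b_i)$. For a representable map, $b_i$ is the order of $g_i$. Fixing $\vec g$ selects an open and closed substack, possibly empty. We write
\[
p:K=\clK_{g,n}(\clG,\beta)^{\vec g}\longrightarrow M=\barM_{g,n}(X,\beta)
\]
for the morphism that takes a twisted stable map to its coarse map.

\begin{defn}
Let $\alpha\cap\beta\in G$ be the value of $\alpha$ on $\beta$. The vector $\vec g$ is \emph{$\beta$-admissible} if $g_1\cdots g_n=\alpha\cap\beta$.
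\end{defn}

\subsection{Virtual fundamental class}
Let $\mathfrak U\to\MM$ be the universal curve, $\pi:U\to M$ its pull-back, and $F:U\to X$ the universal map. Put $E=(R\pi_*F^*T_X)^\vee$. The projection formula gives
\begin{equation}\label{adj}
\Hom(F^*\Omega_X,\pi^*\bbL_{M/\MM})=H^0(M,E^\vee\otimes\bbL_{M/\MM})=\Hom(E,\bbL_{M/\MM}).
\end{equation}
The obstruction theory $\phi:E\to\bbL_{M/\MM}$ corresponds under \eqref{adj} to the natural map of cotangent complexes
\[
\theta:F^*\Omega_X\longrightarrow\bbL_U\longrightarrow\bbL_{U/\mathfrak U}\simeq\pi^*\bbL_{M/\MM}.
\]
It embeds the intrinsic normal cone $\mathfrak C_{M/\MM}$ in the vector bundle stack $\mathfrak E=h^1/h^0(E^\vee)$. The virtual class $[M]^{vir}$ is the unique class whose flat pull-back to $\mathfrak E$ is $[\mathfrak C_{M/\MM}]$ \cite{Beh,BF,Kre}.

The class $[K]^{vir}$ is defined in the same way, relative to $\MM^{tw}$, from the universal twisted curve $\tilde\pi:\clU\to K$ and the universal map $\tilde F:\clU\to\clG$ \cite[\S 4.5]{AGV}. We denote the corresponding objects by $\tilde E$, $\tilde\theta$, $\tilde\phi$ and $\tilde{\mathfrak E}$.

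\section{Lifts of a stable map}\label{sec-lifts}

In this section we fix a point $f:(C,x_1,\dots,x_n)\to X$ of $M$ and study the fibre $K_f=K\times_M\Spec\bbC$.

\begin{lem}\label{fibre}
Up to isomorphism, the stack $K_f$ depends only on the pointed curve $C$, the $G$-banded gerbe $f^*\clG$, and $\vec g$.
\end{lem}

\begin{proof}
An object of $K_f$ over a scheme $S$ consists of a twisted curve $\clC\to S$, an identification of its pointed coarse space with $C\times S$, and a representable lift of $\clC\to C\to X$ to $\clG$ with monodromy $\vec g$. Stability concerns $f$ alone and imposes no further condition. Such a lift is the same as a lift of $\clC\to C$ to $f^*\clG=C\times_X\clG$. The two lifts induce the same homomorphisms from the stabilizers of $\clC$ to $G$, so representability and monodromy can be tested on either.
\end{proof}

\begin{lem}\label{positive}
There are very ample line bundles $L_1,\dots,L_s$ on $C$ with $H^1(C,L_j)=0$ and $f^*\clG\simeq\sqrt{\mathbf L}$. They satisfy $\alpha\cap\beta=(\mathbf e(\deg L_j/r_j))_j$.
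\end{lem}

\begin{proof}
A class in $H^2(C,\mu_r)$ is determined by its values on the irreducible components $D$ of $C$. The value of the class of $\sqrt[r]{L}$ on $D$ is $\mathbf e(\deg (L|_D)/r)$. Divisors supported at smooth points realize every multidegree, so $f^*\clG\simeq\sqrt{\mathbf L}$ for some $\mathbf L$. Now tensor $L_j$ with a high power of $A^{\otimes r_j}$, where $A$ is ample. This preserves the class of the gerbe, and by Serre's theorems it makes $L_j$ very ample with $H^1(C,L_j)=0$. The last assertion holds because $\alpha\cap\beta$ is the value of $f^*\alpha$ on $[C]$.
\end{proof}

\begin{lem}\label{smooth}
Suppose that $C$ is smooth. If $\vec g$ is $\beta$-admissible, then $K_f$ has $\abs{G}^{2g}$ points, each with automorphism group $G$. Otherwise it is empty.
\end{lem}

\begin{proof}
Let $b_i$ be the order of $g_i$, and let $\clC$ be the twisted curve given by (T2). Every lift $\clC\to f^*\clG\simeq\sqrt{\mathbf L}$ with monodromy $\vec g$ is representable. So the groupoid $K_f(\bbC)$ is the product over $j$ of the groupoids of $r_j$-th roots of $\rho^*L_j$ with prescribed monodromy.

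Fix $j$, and write $r=r_j$ and $L=L_j$. Let $\mathbf e(a_i/r)$, with $a_i\in\bbZ$, be the $j$-th component of $g_i$. Since $g_i^{b_i}=1$, the number $m_i=a_ib_i/r$ is an integer. A root $\clN$ has the prescribed monodromy exactly when each $\mu_{b_i}$ acts on it with weight $m_i$. By (T2) this means that
\[
\clN\simeq\rho^*N\otimes\bigotimes_i\clT_i^{\otimes m_i}
\]
for a line bundle $N$ on $C$. As $\clT_i^{\otimes rm_i}\simeq\rho^*\clO(a_ix_i)$, the $j$-th groupoid is equivalent to that of $r$-th roots $N$ of $L(-\sum a_ix_i)$ on $C$.

Multiplication by $r$ on the Jacobian of $C$ is surjective, with kernel of order $r^{2g}$. Hence such $N$ exist if and only if $\deg L\equiv\sum a_i\pmod r$, and then there are $r^{2g}$ of them. For each $N$, the scalars act transitively on the isomorphisms $N^{\otimes r}\simeq L(-\sum a_ix_i)$, with stabilizer $\mu_r$. Now take the product over $j$. By Lemma \ref{positive}, the $s$ congruences together say that $g_1\cdots g_n=\alpha\cap\beta$.
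\end{proof}

\section{The structure morphism $p$}\label{sec-p}

We factor $p$ as
\[
K\xrightarrow{\ t\ }P=\MM^{tw}\times_{\MM}M\longrightarrow M,
\]
where $t$ remembers the twisted curve and the coarse map. Here $\vec g$ is arbitrary.

\begin{lem}\label{etale}
The morphism $t$ is \'etale.
\end{lem}

\begin{proof}
We check the infinitesimal criterion. Let $S_0\subset S$ be a square-zero thickening of affine schemes, let $(\clC,f)\in P(S)$, and put $\clC_0=\clC\times_SS_0$. The stacks $\clC$ and $\clC_0$ have the same \'etale site. The local lifts to $\clG$ of $\clC\to X$ and of $\clC_0\to X$ form two $G$-banded gerbes on this site. Restriction is a morphism of $G$-banded gerbes, hence an equivalence. Thus lifts on $\clC$ and lifts on $\clC_0$ form equivalent groupoids. Representability and monodromy are conditions at geometric points, so the equivalence respects them.
\end{proof}

\begin{prop}\label{pullback}
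The morphism $p$ is proper and flat of relative dimension zero, and $[K]^{vir}=p^*[M]^{vir}$.
\end{prop}

\begin{proof}
Both $K$ and $M$ are proper, so $p$ is proper. It is flat of relative dimension zero by (T1) and Lemma \ref{etale}. The cotangent complex and the intrinsic normal cone commute with flat base change and are \'etale local on the source \cite[\S 7]{BF}. So the natural map $\lambda:p^*\bbL_{M/\MM}\to\bbL_{K/\MM^{tw}}$ is an isomorphism, and it identifies $\mathfrak C_{K/\MM^{tw}}$ with $p^*\mathfrak C_{M/\MM}$.

Next we compare the obstruction theories. Let $\sigma:\clU\to U$ be the natural map over $p$. Since $\epsilon\tilde F=F\sigma$ and $\epsilon$ is \'etale, we have $\tilde F^*T_{\clG}=\sigma^*F^*T_X$. The map $\sigma$ is the composite of $\rho:\clU\to U\times_MK$ and the projection to $U$. Here $R\rho_*\clO=\clO$, as for any coarse space map in characteristic zero. By the projection formula and flat base change, the pull-back map
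\[
p^*R\pi_*F^*T_X\longrightarrow R\tilde\pi_*\tilde F^*T_{\clG}
\]
is an isomorphism. We use it to identify $\tilde E$ with $p^*E$. Functoriality of the cotangent complex gives $\tilde\theta=\tilde\pi^*\lambda\circ\sigma^*\theta$. The identification \eqref{adj} commutes with pull-back, so $\tilde\phi=\lambda\circ p^*\phi$.

Thus the embedding $\mathfrak C_{K/\MM^{tw}}\subset\tilde{\mathfrak E}$ is the base change of $\mathfrak C_{M/\MM}\subset\mathfrak E$ along $p$. The flat pull-back of $p^*[M]^{vir}$ to $\tilde{\mathfrak E}$ is therefore $[\mathfrak C_{K/\MM^{tw}}]$, as required.
\end{proof}

\section{Push-forward formula}

For a point $f$ of $M$, let $d_p(f)=\deg[K_f]$ be the degree of the fibre, counted with multiplicities and automorphisms. Since $p$ is proper and flat, $d_p$ is locally constant and $p_*p^*$ is multiplication by $d_p$. This general fact is proved in Lemma \ref{degree}.

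\begin{thm}\label{push}
If $\vec g$ is $\beta$-admissible, then
\[
p_*[\clK_{g,n}(\clG,\beta)^{\vec g}]^{vir}=\abs{G}^{2g-1}\,[\barM_{g,n}(X,\beta)]^{vir}
\]
in $A_*(\barM_{g,n}(X,\beta))$, and hence in rational homology. Otherwise $\clK_{g,n}(\clG,\beta)^{\vec g}$ is empty.
\end{thm}

\begin{proof}
By Proposition \ref{pullback} we have $p_*[K]^{vir}=d_p\cdot[M]^{vir}$. A nonempty fibre has positive degree. So it suffices to show, for every point $f:C\to X$ of $M$, that
\begin{equation}\label{deg}
d_p(f)=\begin{cases}\abs{G}^{2g-1}&\text{if }g_1\cdots g_n=\alpha\cap\beta,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Suppose first that $C$ is smooth. By (T2), the part of the fibre of $q$ over $C$ where the markings have the orders of the $g_i$ is $\Spec\bbC$. By Lemma \ref{etale}, $K_f$ is \'etale over it, hence reduced. So \eqref{deg} follows from Lemma \ref{smooth}. This holds for every smooth projective target and every $G$-banded gerbe on it.

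Now let $C$ be arbitrary, and choose $\mathbf L$ as in Lemma \ref{positive}. The complete linear systems of the $L_j$ give an embedding
\[
h:C\hookrightarrow Y=\bbP^{N_1}\times\dots\times\bbP^{N_s},\qquad h^*H_j\simeq L_j,
\]
where $H_j$ is the hyperplane bundle of the $j$-th factor. The map $h$ contracts no component, so it is a stable map, of class $\beta'=h_*[C]$. Let $\clG'=\sqrt{\mathbf H}$ be the gerbe on $Y$ defined by the $H_j$, let $\alpha'$ be its class, and consider
\[
p':\clK_{g,n}(\clG',\beta')^{\vec g}\longrightarrow M'=\barM_{g,n}(Y,\beta').
\]
By construction $h^*\clG'\simeq f^*\clG$. Hence $\alpha'\cap\beta'=\alpha\cap\beta$, and $d_p(f)=d_{p'}(h)$ by Lemma \ref{fibre}.

The Euler sequences present $h^*T_Y$ as a quotient of $\bigoplus_jL_j^{\oplus(N_j+1)}$. Since $C$ is a curve and $H^1(C,L_j)=0$, we get $H^1(C,h^*T_Y)=0$. Therefore $M'\to\MM$ is smooth, and in particular open, near $h$. Smooth curves are dense in $\MM$, so the connected component of $h$ in $M'$ contains a map $h_0$ with smooth domain. Proposition \ref{pullback} applies to $p'$, so $d_{p'}$ is locally constant, and
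\[
d_p(f)=d_{p'}(h)=d_{p'}(h_0).
\]
By the smooth case and the equality $\alpha'\cap\beta'=\alpha\cap\beta$, the last number is the right side of \eqref{deg}.
\end{proof}

\section{Orbifold Gromov-Witten theory of banded gerbes}\label{sec-gw}

It remains to translate Theorem \ref{push} into statements about invariants. Cohomology is taken with complex coefficients.

\subsection{Comparison of invariants}
The banding identifies the inertia stack $I\clG$ with $\coprod_{\gamma\in G}\clG_\gamma$, where each $\clG_\gamma$ is a copy of $\clG$. Both $\clG_\gamma$ and its rigidification have coarse space $X$. Pull-back therefore identifies $H^*(X)$ with the cohomology of either, and we denote this isomorphism by $\epsilon_\gamma^*$. For $\delta_i\in H^*(X)$ and $k_i\ge0$, the descendant invariants of $\clG$ are
\[
\Big\langle\prod_{i=1}^n(\epsilon_{g_i}^*\delta_i)\bar\psi_i^{k_i}\Big\rangle^{\clG}_{g,n,\beta}
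=\int_{[K]^{vir}}\prod_{i=1}^n ev_i^*(\epsilon_{g_i}^*\delta_i)\,\bar\psi_i^{k_i},
\]
extended multilinearly. Here $ev_i$ is the evaluation map to the rigidified inertia stack \cite{AGV}, and $\bar\psi_i$ is the $i$-th cotangent line class of the coarse curve. The invariants of $X$ are the corresponding integrals over $[M]^{vir}$.

\begin{thm}\label{inv}
If $\vec g$ is $\beta$-admissible, then
\[
\Big\langle\prod_{i=1}^n(\epsilon_{g_i}^*\delta_i)\bar\psi_i^{k_i}\Big\rangle^{\clG}_{g,n,\beta}
=\abs{G}^{2g-1}\Big\langle\prod_{i=1}^n\delta_i\bar\psi_i^{k_i}\Big\rangle^{X}_{g,n,\beta}.
\]
Otherwise the left side is zero.
\end{thm}

\begin{proof}
The composite of $ev_i$ with the projection to $X$ is the composite of $p$ with the $i$-th evaluation map of $M$. The class $\bar\psi_i$ is also pulled back from $M$. So the integrand on $K$ is the pull-back of the integrand on $M$. Apply the projection formula and Theorem \ref{push}.
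\end{proof}

\subsection{Decomposition of Gromov-Witten theory}
For a character $\chi\in\widehat G$ and $\delta\in H^*(X)$, put
\[
\delta^\chi=\frac1{\abs G}\sum_{\gamma\in G}\chi(\gamma^{-1})\,\epsilon_\gamma^*\delta .
\]
If $\{\varphi_a\}$ is a homogeneous basis of $H^*(X)$, then $\{\varphi_a^\chi\}$ is a basis of $H^*(I\clG)$. The genus $g$ descendant potential of $X$ is
\[
\clF^g_X(\{t_{a,k}\};Q)=\sum_{n,\beta}\frac{Q^\beta}{n!}\langle\mathbf t,\dots,\mathbf t\rangle^X_{g,n,\beta},
\qquad \mathbf t=\sum_{a,k}t_{a,k}\,\varphi_a\bar\psi^k,
\]
where the variable $t_{a,k}$ has the parity of $\varphi_a$. The potential $\clF^g_{\clG}$ is defined in the same way from $\mathbf t=\sum_{a,k,\chi}t^\chi_{a,k}\,\varphi_a^\chi\bar\psi^k$.

\begin{thm}\label{decomp}
For all $n\ge0$ and $\chi_1,\dots,\chi_n\in\widehat G$,
\begin{equation}\label{char}
\Big\langle\prod_{i=1}^n\delta_i^{\chi_i}\bar\psi_i^{k_i}\Big\rangle^{\clG}_{g,n,\beta}
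=\abs G^{2g-2}\sum_{\chi}\chi(\alpha\cap\beta)^{-1}
\Big\langle\prod_{i=1}^n\delta_i\bar\psi_i^{k_i}\Big\rangle^X_{g,n,\beta},
\end{equation}
where the sum is over those $\chi\in\widehat G$ that equal $\chi_i$ for every $i$. Consequently, with $Q_\chi^\beta=\chi(\alpha\cap\beta)^{-1}Q^\beta$,
\[
\clF^g_{\clG}(\{t^\chi_{a,k}\}_{a,k,\chi};Q)=\abs G^{2g-2}\sum_{\chi\in\widehat G}\clF^g_X(\{t^\chi_{a,k}\}_{a,k};Q_\chi).
\]
\end{thm}

\begin{proof}
By orthogonality of characters, the number
\[
\frac1{\abs G}\sum_{\chi\in\widehat G}\chi(\alpha\cap\beta)^{-1}\chi(g_1)\cdots\chi(g_n)
\]
is $1$ if $\vec g$ is $\beta$-admissible and $0$ otherwise. By Theorem \ref{inv}, the left side of \eqref{char} is therefore the invariant of $X$ multiplied by
\[
\abs G^{2g-2}\sum_{\chi\in\widehat G}\chi(\alpha\cap\beta)^{-1}
\prod_{i=1}^n\Big(\frac1{\abs G}\sum_{g_i\in G}\chi_i(g_i^{-1})\chi(g_i)\Big).
\]
The $i$-th factor is $1$ if $\chi_i=\chi$ and $0$ otherwise. This proves \eqref{char}. Summing over $n$, $\beta$ and the insertions gives the identity of potentials.
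\end{proof}

\appendix
\section{The degree of a proper flat morphism}

We use the intersection theory of Deligne-Mumford stacks, in which proper push-forward commutes with flat pull-back and with the Gysin maps of regular embeddings \cite[\S 3]{Vis}. For a proper zero-dimensional Deligne-Mumford stack $Z$ one has
\[
\deg[Z]=\sum_{z}\frac{\operatorname{length}_z(Z)}{\abs{\Aut(z)}},
\]
where lengths are measured on \'etale charts.

\begin{lem}\label{degree}
Let $p:K\to M$ be any flat morphism of relative dimension zero between proper Deligne-Mumford stacks. Then $d_p(x)=\deg[K_x]$ is a locally constant function of $x\in M(\bbC)$, and $p_*p^*\xi=d_p\cdot\xi$ for all $\xi\in A_*(M)$.
\end{lem}

\begin{proof}
Let $T\to M$ be a morphism from a smooth connected variety, and let $p_T:K_T\to T$ be the base change of $p$. For dimension reasons $p_{T*}[K_T]=d_T[T]$ for some $d_T\in\bbQ$. By flatness, the Gysin map of a point $y\in T$ sends $[K_T]$ to $[K_y]$. It commutes with push-forward, so $\deg[K_y]=d_T$. Thus $d_p$ equals $d_T$ on the image of $T$. Taking for $T$ a resolution of each irreducible component of an \'etale chart of $M$, we see that $d_p$ is locally constant.

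Let $V\subset M$ be an integral closed substack. Again for dimension reasons, the cycle $p_*p^*[V]$ equals $c[V]$ for some $c\in\bbQ$. Pull this equality back to a smooth connected variety $T$ that is \'etale over $V$. We get $c=d_T$, which is the value of $d_p$ on $V$. The classes $[V]$ generate $A_*(M)$, so the lemma follows.
\end{proof}

\end{document}
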